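# The squared error of the generalized LASSO by a change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oymak, Thrampoulidis and Hassibi proved that, for Gaussian design and small noise, the normalized squared error of the constrained and of the square-root generalized LASSO concentrates at $D/(m-D)$. We give one short proof of both theorems, with no Gaussian comparison inequality. A change of variables shows that an explicit vector built from the minimizer has density at most $4\sqrt m$ times the standard Gaussian density. The error is then read off from the optimality conditions. The proof also strengthens the square-root theorem in two ways.

## 1. Introduction

### The theorem

Let $A\in\mathbb R^{m\times n}$ and $v\in\mathbb R^m$ have independent standard normal entries. Let $f:\mathbb R^n\to\mathbb R$ be convex, with $0\notin\partial f(x_0)$. We estimate $x_0$ from $Ax_0+\sigma v$ by solving one of

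$$\min_{x:\ f(x)\le f(x_0)}|Ax_0+\sigma v-Ax|\qquad\text{(C-LASSO)},$$

$$\min_x\ |Ax_0+\sigma v-Ax|+\lambda f(x)\qquad(\ell_2\text{-LASSO}),$$

where $|\cdot|$ is the Euclidean norm. The normalized squared error of a minimizer $x^*$ is $\mathrm{NSE}=|x^*-x_0|^2/\sigma^2$.

For a nonempty closed convex set $S\subset\mathbb R^n$, let $\Pi$ be the projection onto $S$ and put $\Delta(g)=|g-\Pi g|$. With $\xi\sim N(0,I_n)$, define

$$D=\mathbb E\,\Delta(\xi)^2,\qquad C=\mathbb E\,\langle\Pi\xi,\ \xi-\Pi\xi\rangle .$$

The main result of [1] is the following.

**Theorem A** ([1, Theorems 3.1 and 3.2]). *Fix $\varepsilon_L,\varepsilon>0$. There is $c=c(\varepsilon_L,\varepsilon)>0$ such that the following hold for large $m$.*

1. *(C-LASSO.) Let $S=\operatorname{cone}\partial f(x_0)$ and assume $\varepsilon_Lm\le D\le(1-\varepsilon_L)m$. For each $\sigma>0$, with probability at least $1-e^{-cm}$, we have $\mathrm{NSE}\le(1+\varepsilon)D/(m-D)$. There is a deterministic $\sigma_0>0$ such that for each $\sigma\le\sigma_0$, with the same probability,*
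$$\Big|\mathrm{NSE}\cdot\frac{m-D}{D}-1\Big|<\varepsilon.\tag{1}$$
2. *($\ell_2$-LASSO.) Let $S=\lambda\partial f(x_0)$ and assume $D\ge\varepsilon_Lm$ and $\max(D,D+C)\le(1-\varepsilon_L)m$. There is a deterministic $\sigma_0>0$ such that for each $\sigma\le\sigma_0$, (1) holds with probability at least $1-e^{-c\min(m,\,m^2/n)}$.*

### Previous proofs

The proof in [1] follows Stojnic's treatment of the $\ell_1$ norm [2]. It occupies Sections 5–7, 9.1 and 10 and Appendices B–F of [1], and has six steps.

1. Use Gordon's comparison theorem [3] to bound the optimal value from below.
2. Dualize and use it again to bound the optimal value from above.
3. Solve the resulting auxiliary problems.
4. Use it a third time, with a perturbation analysis, to show that an error of the wrong size raises the value.
5. Transfer the result from a linearization of $f$ to $f$ itself.
6. Treat arbitrary $\sigma$ by a separate argument.

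The simplest route I know of since then is the convex Gaussian min-max theorem [4]; see [5, 6] for regularized problems and [7] for constrained ones. It packages steps 1 and 2 and the logic of step 4. It still rests on Gordon's theorem and a minimax exchange. One must still solve the auxiliary problem, prove that its value grows away from the optimum, and pass to the small-noise limit.

For the $\ell_2$-LASSO, [1, Sections 2.2 and 14] conjectures that $D/(m-D)$ is an upper bound at every noise level. The general bound in [8] is essentially $4D/(\sqrt m-\sqrt D)^2$.

### What is new

The comparison method controls optimal values and reaches the minimizer indirectly. We bound the law of the minimizer itself and never estimate an optimal value. The proof consists of three elementary inequalities (Lemma 1), one Jacobian computation (Lemma 2), and Gaussian concentration. It gives the following.

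**Theorem B.** *Fix $\varepsilon_L,\varepsilon>0$. There are $c,m_0>0$, depending only on $\varepsilon_L$ and $\varepsilon$, with the following property. Let $m\ge m_0$. Let $p:\mathbb R^n\to\mathbb R\cup\{\infty\}$ be closed, proper and convex, with $S=\partial p(0)\neq\emptyset$ and $D\le(1-\varepsilon_L)m$. Consider*

$$\min_{e\in\mathbb R^n}\ |\sigma v-Ae|+p(e).$$

*(a) For each $\sigma>0$, with probability at least $1-e^{-cm}$, a minimizer exists and every minimizer satisfies*
$$\frac{|e|^2}{\sigma^2}\le \frac D{m-D}+\varepsilon .$$

*(b) If also $D+C\le(1-\varepsilon_L)m$, there is a deterministic $\sigma_0>0$ such that for each $\sigma\le\sigma_0$, with probability at least $1-e^{-cm}$, every minimizer satisfies*
$$\Big|\frac{|e|^2}{\sigma^2}-\frac D{m-D}\Big|\le\varepsilon .$$

**Theorem B implies Theorem A.** For the $\ell_2$-LASSO take $p(e)=\lambda f(x_0+e)$. For the C-LASSO let $p$ be $0$ on $\{e:f(x_0+e)\le f(x_0)\}$ and $\infty$ elsewhere. Then $S=\operatorname{cone}\partial f(x_0)$ by [9, Corollary 23.7.1], and $C=0$ because $S$ is a cone. In both cases $D/(m-D)\ge\varepsilon_L$, so it suffices to apply Theorem B with $\varepsilon\varepsilon_L/2$ in place of $\varepsilon$.

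For the $\ell_2$-LASSO, Theorem B improves the exponent $\min(m,m^2/n)$ to $m$, and part (a) proves the conjectured bound at each noise level. To my knowledge Lemma 2 is new, as is part (a) for general regularizers.

**The idea.** Suppose that $\sigma=1$, that $p$ is the support function of $S$, and that the minimizer $w$ has a nonzero residual with direction $\theta$. Optimality says that $A^{\top}\theta\in S$ and that $w$ is normal to $S$ at this point. So the vector

$$g=A^{\top}\theta+\frac{\sqrt m\,w}{\sqrt{1+|w|^2}}\qquad\text{satisfies}\qquad\Delta(g)^2=\frac{m|w|^2}{1+|w|^2}.$$

Lemma 2 says that whatever is exponentially unlikely for a standard Gaussian vector is exponentially unlikely for $g$. Hence $\Delta(g)^2\approx D$, which is $|w|^2\approx D/(m-D)$.

**Credit for ingredients.** The vector $g$ is a variant of the debiased estimator; see for example [10]. Changing variables through the optimality conditions appears in [11, 12]. Lemma 2 is a first-moment bound of Kac–Rice type. Such bounds are applied to smooth risk minimization in [13], where the determinant is evaluated asymptotically by random matrix theory. Our expansion of the expected determinant is of the kind used for the Gaussian kinematic formula [14].

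### Tools

We use basic convex analysis [9]: the sum rule, proximal maps, and the fact that subdifferentials are monotone and have closed graphs. We also use three textbook results.

* **Gaussian concentration** [15]. If $F$ is 1-Lipschitz, then $\mathbb P(F(\xi)-\mathbb EF(\xi)\ge s)\le e^{-s^2/2}$ for $s\ge0$, and $\operatorname{Var}F(\xi)\le1$.
* **Area formula** [16]. A locally Lipschitz map $F$ between spaces of equal dimension is differentiable almost everywhere. For measurable $Z$ and Borel $\rho\ge0$, we have $\int_{F(Z)}\rho\le\int_Z(\rho\circ F)\,|\det\nabla F|$, with equality if $F$ is injective on $Z$.
* **Minty's theorem** [17]. A set of pairs $(q,y)\in\mathbb R^N\times\mathbb R^N$ is *monotone* if any two of its pairs satisfy $\langle q-q',y-y'\rangle\ge0$. Every monotone set lies in a maximal one. On a maximal one, $(q,y)\mapsto q+y$ is a bijection onto $\mathbb R^N$ with Lipschitz inverse.

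## 2. The optimality conditions

Put $e=\sigma w$ and $p_\sigma(w)=p(\sigma w)/\sigma$, so that $\partial p_\sigma(w)=\partial p(\sigma w)$. The problem becomes

$$\min_w\ |v-Aw|+\psi(w)$$

with $\psi=p_\sigma$. In Sections 2 and 3, $\psi$ is any closed proper convex function with $\partial\psi(0)=S$.

Call $(w,u)$ an *optimal pair* if $u$ is a subgradient of $|\cdot|$ at $v-Aw$ and $A^{\top}u\in\partial\psi(w)$. By the sum rule, $w$ is a minimizer exactly when it belongs to an optimal pair. The same $u$ then works for every other minimizer $w'$. Indeed, the two subgradient inequalities from $w$ to $w'$ add up to an equality, so both are equalities.

Suppose $u\ne0$, and write $u=R\theta$ with $R=|u|$. Then $v-Aw=\tau\theta$, where $\tau=|v-Aw|$. With $a=A^{\top}\theta$ and $b=\langle v,\theta\rangle$, we have

$$Ra\in\partial\psi(w),\qquad \tau=b-\langle a,w\rangle\ge0,\qquad 0<R\le1,\qquad(1-R)\tau=0.\tag{2}$$

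Call any tuple $(a,b,w,R)$ satisfying (2) a *state*. The set of states is deterministic. To a state attach four vectors in $\mathbb R^{n+1}$ and one scalar:

$$q=(a,b),\qquad y=\frac{(w,-1)}R,\qquad\nu=\frac y{|y|},\qquad h=q+\sqrt m\,\nu,\qquad t=-\langle q,\nu\rangle .$$

Note that $t=\tau/\sqrt{1+|w|^2}\ge0$. Let $G=[A\ \ v]$, a standard Gaussian $m\times(n+1)$ matrix. The state of an optimal pair satisfies

$$G^{\top}\theta=q,\qquad G\nu=-t\theta.\tag{3}$$

**Lemma 1.** *Any two states satisfy*

$$\langle q-q',\,y-y'\rangle\ge0,\tag{4}$$

$$\sqrt m\,|\nu-\nu'|^2\le2|h-h'|.\tag{5}$$

*Writing $h=(g,g_0)\in\mathbb R^n\times\mathbb R$, every state satisfies*

$$\frac{mR}{1+|w|^2}\ \ge\ m-\Delta(g)^2-2\sqrt m\,|g_0|.\tag{6}$$

*Proof.* Substituting $b=\tau+\langle a,w\rangle$ and $b'=\tau'+\langle a',w'\rangle$ gives

$$RR'\langle q-q',y-y'\rangle=\langle Ra-R'a',\,w-w'\rangle+(R-R')(\tau-\tau').$$

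The first term is nonnegative because $\partial\psi$ is monotone. By (2), the second equals $(1-R')\tau+(1-R)\tau'\ge0$. This proves (4).

Inequality (5) follows from (4) alone:

$$\tfrac12\sqrt m\,(|y|+|y'|)\,|\nu-\nu'|^2=\sqrt m\,\langle\nu-\nu',y-y'\rangle\le\langle h-h',y-y'\rangle\le|h-h'|\,(|y|+|y'|).$$

For (6), write $\sqrt m\,\nu=(z,-\omega)$. Then $z=\omega w$, $|z|^2+\omega^2=m$, $a=g-z$ and $b=g_0+\omega$. Since $\Pi g\in\partial\psi(0)$, monotonicity gives $\langle Ra-\Pi g,w\rangle\ge0$. By (2),

$$\langle a-\Pi g,w\rangle\ge(1-R)\langle a,w\rangle=(1-R)b .$$

Multiplying by $2\omega$ gives the second inequality in

$$\Delta(g)^2-|z|^2\ \ge\ 2\langle g-\Pi g,z\rangle-2|z|^2\ \ge\ 2(1-R)(\omega^2+g_0\omega)\ \ge\ (1-R)\omega^2-2\sqrt m\,|g_0|.$$

This is (6), since $|z|^2+\omega^2=m$ and $\omega^2=m/(1+|w|^2)$. ∎

## 3. The vector $h$ is dominated by a Gaussian

Let $\varphi$ be the standard Gaussian density on $\mathbb R^{n+1}$.

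**Lemma 2.** *For all $m,n\ge 1$ and every Borel set $E\subset\mathbb R^{n+1}$,*

$$\mathbb P\big(\text{some optimal pair has }u\ne0\text{ and }h\in E\big)\le4\sqrt m\int_E\varphi .$$

*Proof.* Put $d=m-1$.

**Step 1: parametrize the matrices in the event.** By (4), the pairs $(q,y)$ that come from states form a monotone set. Extend it to a maximal one. By Minty's theorem, $q$ and $y$ become Lipschitz functions of $\zeta=q+y\in\mathbb R^{n+1}$. On the open set where the last coordinate of $y$ is negative, define $\nu,h,t$ by the formulas of Section 2. They are locally Lipschitz in $\zeta$, and (5) still holds. Let $Z$ be the part of this set where $t\ge0$ and $h\in E$.

Let the columns of $U=U(\theta)$ and $V=V(\nu)$ be orthonormal bases of $\theta^\perp$ and $\nu^\perp$. Such bases can be chosen smoothly on a sphere minus a point. This covers all values of $\nu$; for $\theta$ we treat two hemispheres separately. By (3), every $G$ in the event has the form

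$$F(\theta,\zeta,W)=\theta q^{\top}+UWV^{\top},\qquad \theta\in\mathbb S^{d},\quad\zeta\in Z,\quad W\in\mathbb R^{d\times n}.$$

The parameter space has dimension $d+(n+1)+dn=m(n+1)$. The squared Frobenius norm of $F$ is $|q|^2+\|W\|^2$. By the area formula, the probability in the lemma is at most

$$(2\pi)^{-d/2}\int_{\mathbb S^{d}}\int_Z\varphi(q)\ \mathbb E_W|\det\nabla F|\ d\zeta\,d\theta,\tag{7}$$

where $W$ has independent standard normal entries.

**Step 2: the Jacobian.** Fix a point at which $q$ is differentiable. Use $X\mapsto(X^{\top}\theta,\ -U^{\top}X\nu,\ U^{\top}XV)$ as orthonormal coordinates on matrices. Differentiate the identities $F^{\top}\theta=q$ and $F\nu=-t\theta$ along a tangent vector $(\dot\theta,\dot\zeta,\dot W)$, with $\dot\theta=U\alpha$. This gives

$$\dot F^{\top}\theta=\dot q-VW^{\top}\alpha,\qquad-U^{\top}\dot F\nu=WV^{\top}\dot\nu+t\alpha .$$

Neither expression involves $\dot W$. The third coordinate $U^{\top}\dot FV$ is $\dot W$ plus terms in $\dot\zeta$ and $\alpha$. Hence

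$$|\det\nabla F|=\left|\det\begin{pmatrix}\nabla q&-VW^{\top}\\ WV^{\top}\nabla\nu&tI_d\end{pmatrix}\right| ,$$

where $\nabla q$ and $\nabla\nu$ are derivatives with respect to $\zeta$.

**Step 3: average over $W$.** We claim that

$$\mathbb E_W|\det\nabla F|\le d!\,m^{-d/2}\,e^{t\sqrt m}\,|\det\nabla h| .\tag{8}$$

Suppose first that $\nabla q$ is invertible, and put $M=V^{\top}\nabla\nu\,(\nabla q)^{-1}V$. Then

$$|\det\nabla F|=|\det\nabla q|\,\big|\det(tI+WMW^{\top})\big|,\qquad\det\nabla h=\det\nabla q\cdot\det(I+\sqrt m\,M).$$

The first identity is the Schur complement formula. The second follows from $\nabla h=\nabla q+\sqrt m\,VV^{\top}\nabla\nu$ and $\det(I+XY)=\det(I+YX)$.

Monotonicity gives $\langle\dot q,\dot y\rangle\ge0$ for every $\dot\zeta$. Also $V^{\top}\nabla\nu=V^{\top}\nabla y/|y|$. So $M$ has a nonnegative quadratic form, and so does $tI+WMW^{\top}$. A matrix with this property has no negative real eigenvalue, and neither do its principal submatrices. All its principal minors are therefore nonnegative. In particular $\det(tI+WMW^{\top})\ge0$.

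Let $e_j\ge0$ be the sum of the $j\times j$ principal minors of $M$, with $e_0=1$. The $j\times j$ minors in $j$ fixed rows of $W$ are orthogonal in $L^2$, as one sees by flipping the sign of a column, and each has second moment $j!$. By Cauchy–Binet, each $j\times j$ principal minor of $WMW^{\top}$ thus has mean $j!\,e_j$. Using $(t\sqrt m)^k/k!\le e^{t\sqrt m}$, we get

$$\mathbb E_W\det(tI+WMW^{\top})=\sum_{j=0}^d\frac{d!\ t^{d-j}}{(d-j)!}\,e_j\ \le\ d!\,m^{-d/2}e^{t\sqrt m}\sum_{j\ge0}m^{j/2}e_j .$$

The last sum is $\det(I+\sqrt m\,M)$, which proves (8).

If $\nabla q$ is singular, replace it in both determinants by $\nabla q+\eta\nabla y=(1-\eta)\nabla q+\eta I$. This matrix is invertible for small $\eta>0$, and the replacement preserves $\langle\dot q,\dot y\rangle\ge0$. Let $\eta\to0$.

**Step 4: change variables to $h$.** Since $|h|^2=|q|^2-2t\sqrt m+m$, we have $\varphi(q)e^{t\sqrt m}=e^{m/2}\varphi(h)$. So (7) is at most

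$$K_m\int_Z\varphi(h)\,|\det\nabla h|\,d\zeta,\qquad K_m=\frac{2\pi^{m/2}}{\Gamma(m/2)}\cdot\frac{d!\,e^{m/2}}{(2\pi m)^{d/2}} .$$

Stirling's formula, whose remainder is decreasing, gives $\Gamma(m)/\Gamma(m/2)\le2^{d/2}(m/e)^{m/2}$. Hence $K_m\le2\sqrt{\pi m}\le4\sqrt m$.

By the area formula, it remains to show that $h$ is injective where $\det\nabla h\ne0$. Suppose $h(\zeta)=h(\zeta')$ with $\zeta\neq\zeta'$. Then $\nu=\nu'$ by (5), so $q=q'$. Condition (4) is affine in $y$, so the maximal monotone set contains $(q,y'')$ for every $y''\in[y,y']$. All these $y''$ have direction $\nu$. Thus $h$ is constant on $[\zeta,\zeta']$, and $\nabla h(\zeta)$ is singular if it exists. ∎

## 4. Proof of Theorem B

Put $\kappa=1-D/m\ge\varepsilon_L$. Since $1/\kappa-1=D/(m-D)$, our task is to compare $1/(1+|w|^2)$ with $\kappa$.

Fix $\delta\in(0,\varepsilon_L/6)$. Call a probability *negligible* if it is at most $e^{-cm}$ for $m\ge m_0$, where $c,m_0>0$ depend only on $\varepsilon_L$ and $\delta$. Multiplying by $4\sqrt m$ preserves negligibility.

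### Part (a)

The function $\Delta$ is 1-Lipschitz, so $\sqrt D-1\le\mathbb E\Delta(\xi)\le\sqrt D\le\sqrt m$. By concentration, a standard Gaussian vector $(g,g_0)$ satisfies

$$|\Delta(g)^2-D|<\delta m,\qquad|g_0|<\delta\sqrt m\tag{9}$$

except with negligible probability. Now apply Lemma 2 and (6). For each $\psi$ with $\partial\psi(0)=S$, outside a negligible event, every optimal pair with $u\ne0$ satisfies

$$\frac{|u|}{1+|w|^2}\ge\kappa-3\delta>0.\tag{10}$$

We next show that $p_\sigma$ has such a pair. For $\psi_j=p_\sigma+|w|^2/j$, an optimal pair $(w_j,u_j)$ exists by strong convexity. Almost surely $u_j\neq0$: otherwise $w_j$ would be the unique, deterministic minimizer of $\psi_j$ and we would have $v=Aw_j$. By Fatou's lemma, outside a negligible event, (10) holds for infinitely many $j$.

Together with $|u|\le1$, (10) defines a compact set. Because subdifferentials have closed graphs, a limit point $(w,u)$ of these pairs is an optimal pair for $p_\sigma$. It satisfies (10), so $u\ne0$.

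This $u$ works for every minimizer. So, outside a negligible event, (10) with $\psi=p_\sigma$ applies to every minimizer and gives

$$|w|^2\le\frac1{\kappa-3\delta}-1\le\frac D{m-D}+\frac{6\delta}{\varepsilon_L^2}.$$

Taking $\delta$ small proves (a).

### Part (b)

We construct many states with the predicted error. By (5), it will be enough that $h$ lands near one of them.

**Reference states.** Put $\beta=\sqrt{m-D}$. For $g\in\mathbb R^n$ and $\sigma>0$, let $z_\sigma=z_\sigma(g)$ be the unique solution of

$$g-z\in\partial p(\sigma z/\beta).$$

This is a proximal map, so it is well defined and continuous in $g$. Put $z_0=g-\Pi g$.

Then $z_\sigma\to z_0$ as $\sigma\to0$. Indeed, monotonicity gives $\langle z_0-z_\sigma,z_\sigma\rangle\ge0$, so $|z_\sigma|\le\Delta(g)$. Any limit point $z$ therefore has $g-z\in S$ and $|z|\le\Delta(g)$, which forces $z=z_0$.

For $\sigma\ge0$ define

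$$H_\sigma=\big\{g:\ \big||z_\sigma|^2-D\big|<\delta m,\quad\langle g-z_\sigma,z_\sigma\rangle<\beta^2\big\}.$$

If $\sigma>0$ and $g\in H_\sigma$, then $(a,b,w,R)=(g-z_\sigma,\ \beta,\ z_\sigma/\beta,\ 1)$ satisfies (2) for $\psi=p_\sigma$. With $\ell=(|z_\sigma|^2+\beta^2)^{1/2}$, this state has

$$\nu'=\frac{(z_\sigma,-\beta)}\ell,\qquad h'=(g,0)+(\sqrt m-\ell)\,\nu',\qquad|\sqrt m-\ell|<\delta\sqrt m.\tag{11}$$

**The set $H_\sigma$ is not small.** Let $Y=\beta^2-\langle\Pi\xi,\xi-\Pi\xi\rangle$. By hypothesis, $\mathbb EY=m-D-C\ge\varepsilon_Lm$.

Let $s_0=\Pi(0)$. Since $\Delta$ is convex, Jensen's inequality gives $|s_0|=\Delta(0)\le\sqrt D$. The projection inequality gives

$$\langle\Pi\xi,\xi-\Pi\xi\rangle\ge\langle s_0,\xi-\Pi\xi\rangle\ge-\sqrt D\,\Delta(\xi).$$

So $\|Y_+\|_{L^2}\le\beta^2+D=m$, and Cauchy–Schwarz yields $\mathbb P(Y>0)\ge\varepsilon_L^2$. Together with (9), this shows that $\mathbb P(\xi\in H_0)>\varepsilon_L^2/2$ for large $m$.

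The inequalities defining $H_0$ are strict, and $z_\sigma\to z_0$ pointwise. By Fatou's lemma there is a deterministic $\sigma_0>0$ such that

$$\mathbb P(\xi\in H_\sigma)\ge\varepsilon_L^2/2\qquad\text{for all }0<\sigma\le\sigma_0 .$$

**Conclusion.** Fix $\sigma\le\sigma_0$. The 1-Lipschitz function $\operatorname{dist}(\xi,H_\sigma)$ vanishes with probability at least $\varepsilon_L^2/2$. By concentration its mean is at most $\sqrt{2\log(2/\varepsilon_L^2)}$, and so it is below $\delta\sqrt m$ except with negligible probability.

By the proof of (a) and Lemma 2, outside a negligible event, every minimizer $w$ has a state whose vector $h=(g,g_0)$ satisfies

$$\operatorname{dist}(g,H_\sigma)<\delta\sqrt m,\qquad|g_0|<\delta\sqrt m .$$

By (11), some reference state has $|h-h'|\le3\delta\sqrt m$. By (5), $|\nu-\nu'|\le\sqrt{6\delta}$. The last coordinates of $\nu$ and $\nu'$ are $-(1+|w|^2)^{-1/2}$ and $-\beta/\ell$. Also $|\beta/\ell-\sqrt\kappa|\le\delta$, by (11) and $\beta\le\ell$. Therefore

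$$\Big|\frac1{\sqrt{1+|w|^2}}-\sqrt\kappa\Big|\le\sqrt{6\delta}+\delta .$$

Since $\kappa\ge\varepsilon_L$, taking $\delta$ small in terms of $\varepsilon$ and $\varepsilon_L$ gives $\big||w|^2-D/(m-D)\big|\le\varepsilon$. This proves (b), and with it Theorem A. ∎
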